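\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title{Free actions on cohomology products of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p\ge 29$, we construct a free smooth action of $(\ZZ/p)^5$ on a closed manifold with the mod $p$ cohomology of a product of four lens spaces. This disproves the cohomological form of Allday's rank conjecture.
\end{abstract}
\maketitle

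\section{Introduction}\label{S1}

In this paper, we show that an elementary abelian $p$-group of rank greater than $k$ can act freely on a closed manifold whose mod $p$ cohomology, as an algebra over the Steenrod algebra, is that of a product of $k$ lens spaces.

\subsection{Background and motivation}

The rank conjecture predicts that if $(\ZZ/p)^r$ acts freely on a product of $k$ spheres, then $r\le k$. For spheres of equal dimension, it was proved by Carlsson \cite{Ca} for homologically trivial actions and by Adem and Browder \cite{AB} for all actions at odd primes. Hanke \cite{Ha} proved it for primes that are large compared with the dimension. The case $p=2$ follows from the recent work of VandeBogert \cite{VB}.

Let $p$ be odd and let $L^{2n-1}=S^{2n-1}/\mu_p$ be the standard lens space. It carries a free action of $\mu_{p^2}/\mu_p$, so $(\ZZ/p)^k$ acts freely on
\begin{equation}\label{e1}
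L^{2n_1-1}\times\cdots\times L^{2n_k-1}.
\end{equation}
Allday \cite{Al} conjectured that no elementary abelian $p$-group of larger rank acts freely on a product of $k$ lens spaces. Yal\c{c}\i n \cite{Ya} proved this when the factors have the same dimension.

Bounds of this kind are usually approached through the cohomology of the Borel construction, and one hopes to prove them for every space with the given cohomology. By the \emph{cohomological form} of Allday's conjecture we mean the assertion that $r\le k$ whenever $(\ZZ/p)^r$ acts freely on a finite complex whose mod $p$ cohomology ring is that of \eqref{e1}.

We prove that this assertion is false. For every prime $p\ge 29$, we construct a closed smooth manifold $X$ with a free smooth action of $(\ZZ/p)^5$ and an isomorphism
\begin{equation}\label{e2}
H^*(X)\cong H^*\bigl(L^{2a-1}\times (L^{2p^3-1})^3\bigr),\qquad a=p^3-p^2,
\end{equation}
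of algebras over the mod $p$ Steenrod algebra (cf. Theorem \ref{main}). The two manifolds in \eqref{e2} also have isomorphic fundamental groups and diffeomorphic universal covers. Taking products gives free actions of rank $\lfloor 5k/4\rfloor$ for $k$ factors.

We do not claim that $X$ is homotopy equivalent to a product of lens spaces, and the conjecture for the actual products \eqref{e1} is not settled here. Our theorem shows that a proof in that case must use more than the cohomology ring, the Steenrod operations, the fundamental group and the universal cover.

\subsection{Construction of a sphere bundle by compression}

The manifold $X$ is a quotient $Y/Z$. Here $Y$ is a product of four spheres with a free action of a group $\Gamma$ of order $p^9$, and $Z\cong(\ZZ/p)^4$ is a normal subgroup with $\Gamma/Z\cong (\ZZ/p)^5$.

The group $\Gamma$ acts linearly on $(S^{2pm-1})^3$ with cyclic stabilizers, and $Y$ is the sphere bundle of an equivariant vector bundle $\xi$ on this product. Removing isotropy of rank one by one more sphere is the method of Adem and Smith \cite{AS}. Versions with vector bundles and Stiefel manifolds are due to Adem, Davis and \"Unl\"u \cite{ADU} and to \"Unl\"u and Yal\c{c}\i n \cite{UY}.

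The difficulty is the rank of $\xi$. If $m$ is a power of $p$, two of the linear spheres impose relations
$$t^{pm}-t^m s^{(p-1)m}=0$$
on $H^*(X)$, while $\xi$ imposes $s^{\operatorname{rank}\xi}=0$. To reduce these to the relations of lens spaces, we want $\operatorname{rank}\xi\le (p-1)m$. The usual stable range for vector bundles on the base begins only at rank about $3pm$.

We therefore map the base equivariantly to a complex of much smaller dimension. Such maps are obstructed by Euler classes in stable cohomotopy. The basic Euler class vanishes after pullback to a projective bundle, where a nowhere zero section becomes available. It follows that its square vanishes below the first stem that is not accounted for by the image of $J$. For $m=p^2$, this compresses the base far enough and also controls the $K$-theory of the fixed sets of the new base.

The use of the stable cohomotopy Euler class and the image of $J$ to produce equivariant maps to small spheres goes back to Stolz \cite{St} and Meyer \cite{Me}. Deducing nilpotence from the projective bundle theorem is a standard device (cf. \cite{MNN}), and so is the join argument of \S\ref{S4} (cf. \cite{Sc}).

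\subsection{Layout}

The group $\Gamma$ and the relevant projective spaces are introduced in \S\ref{S2}. In \S\ref{S3}, we prove the vanishing of the Euler classes. In \S\ref{S4}, we turn this into equivariant maps to spheres. In \S\ref{S5}, we construct $\xi$ and prove the main theorem.

\subsection{Notation and convention}

Throughout, $p$ is an odd prime, $\zeta=e^{2\pi i/p}$, and $\mu_n$ is the group of $n$-th roots of unity. Cohomology $H^*(-)$ has coefficients in $\FF_p$. Representations and vector bundles are complex with invariant Hermitian metrics, and their dimensions are complex dimensions. Dimensions of spaces are real dimensions. We write $U^n$ for the direct sum of $n$ copies of $U$, and $S(U)$ for the unit sphere. Compact smooth manifolds with finite group actions are triangulated equivariantly, so that the fixed sets, boundaries and tubular neighborhoods under discussion are subcomplexes.

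\section{Heisenberg groups and projective spaces}\label{S2}

In this section, we define the groups and describe the fixed points of their projective representations.

\subsection{The groups}\label{S2.1}

Let $V=\CC^p$ with basis $(v_j)_{j\in\FF_p}$, and put
$$\alpha v_j=\zeta^jv_j,\qquad \beta v_j=v_{j+1},$$
so that $\alpha\beta=\zeta\beta\alpha$. Let $H\subset U(V)$ be generated by $\alpha$, $\beta$ and the scalars $\mu_{p^2}$. We identify $E=H/\mu_{p^2}$ with $\FF_p^2$ by $\alpha^x\beta^y\mapsto (x,y)$. As $p$ is odd, $(\alpha^x\beta^y)^p=1$. Hence all commutators and all $p$-th powers in $H$ lie in $\mu_p$.

Let $Q=\FF_p^3$, and define $\pi_1,\pi_2,\pi_3:Q\to E$ by
$$\pi_1(x,y,z)=(x,y),\quad \pi_2(x,y,z)=(x,z),\quad \pi_3(x,y,z)=(y,z).$$
Let $\Gamma\subset H^3$ be the inverse image of $(\pi_1,\pi_2,\pi_3)(Q)\subset E^3$. It is a central extension
\begin{equation}\label{e3}
1\lra (\mu_{p^2})^3\lra \Gamma\lra Q\lra 1.
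\end{equation}
Put $w=(\alpha,\alpha,1)\in\Gamma$ and
$$Z=(\mu_p)^3\times\langle w\rangle\cong (\ZZ/p)^4.$$
This subgroup contains all commutators and all $p$-th powers in $\Gamma$. It is therefore normal, and since $|\Gamma|=p^9$, we have
\begin{equation}\label{e4}
\Gamma/Z\cong(\ZZ/p)^5.
\end{equation}

\subsection{Fixed points}\label{S2.2}

For every $m\ge1$, the group $E$ acts on $\PP(V^m)$. If $(x,y)\neq0$, then $\alpha^x\beta^y$ is conjugate in $H$ to $\zeta\alpha^x\beta^y$, so each $p$-th root of unity is a simple eigenvalue of it on $V$. Thus for a subgroup $C\subset E$ of order $p$, the fixed set $\PP(V^m)^C$ consists of $p$ disjoint copies of $\PP^{m-1}$, permuted simply transitively by $E/C$. In particular, $E$ has no fixed point, and the fixed sets of distinct $C$ are disjoint.

For each of the $p+1$ subgroups $C$, choose a character $\psi_C$ of $E$ with kernel $C$. Let
$$W=\bigoplus_C\psi_C,$$
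and let $e_C$ be the standard basis vector of the summand $\psi_C=\CC$. The sphere $S(W)=S^{2p+1}$ has no $E$-fixed point, and $S(W)^C$ is the circle $S(\psi_C)$.

\begin{lemm}\label{small}
There is an $E$-map $g:\PP(V)\to S(W)$. For every subgroup $C$ of order $p$, it is $C$-equivariantly homotopic to the constant map $e_C$.
\end{lemm}

\begin{proof}
The set $\PP(V)^C$ is a single orbit $E/C$, which we send to the orbit of $e_C$. The other cells of $\PP(V)$ are free and have dimension at most $2p-2$. The map extends over them because $S(W)$ is $2p$-connected.

For the homotopy, join the image of each point of $\PP(V)^C$ to $e_C$ by a path in the circle $S(W)^C$. The remaining cells of $\PP(V)\times[0,1]$ are $C$-free of dimension at most $2p-1$, so there is again no obstruction.
\end{proof}

Let $N\subset\PP(V^m)$ be a closed invariant tubular neighborhood of $\bigcup_C\PP(V^m)^C$. For each $C$, choose a component $N_C$ of $N$ that meets $\PP(V^m)^C$. Then
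\begin{equation}\label{e5}
N=\coprod_C E\times_CN_C.
\end{equation}
Hence there is a locally constant $E$-map
$$\tau:N\lra S(W),\qquad \tau|_{N_C}=e_C.$$
Let $\Omega$ be the complement of the interior of $N$. The group $E$ acts freely on $\Omega$, and $M=\Omega/E$ is a compact manifold with boundary, of dimension $2pm-2$. A representation $U$ of $E$ gives a vector bundle $(\Omega\times U)/E$ on $M$, also denoted by $U$, whose sections are the $E$-maps $\Omega\to U$. In particular, $\tau$ is a section of $S(W)$ over $\partial M$.

\section{Euler classes in stable cohomotopy}\label{S3}

In this section, we show that the stable obstruction to extending the section $(\tau,\tau)$ of $W^2$ without zeros vanishes on low-dimensional subcomplexes of $M$. Spectra are localized at $p$, and $\bS$ denotes the $p$-local sphere spectrum.

\subsection{Relative Euler classes}\label{S3.1}

We refer to \cite[Part II]{CJ} for the following material. Let $U$ be a vector bundle of rank $n$ on a finite complex $K$, and let $L\subset K$ be a subcomplex. The relative Thom spectrum $(K,L)^{-U}$ has cells of dimension at most $\dim K-2n$. A nowhere zero section $\sigma$ of $U|_L$ has a relative Euler class
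$$\varepsilon(U,\sigma)\in[(K,L)^{-U},\bS].$$
It is represented by the zero section of the fiberwise one-point compactification $S^U$, together with the homotopy $t\sigma$, $0\le t\le\infty$, over $L$. It vanishes exactly when this homotopy extends, stably and $p$-locally, to a homotopy from $0$ to $\infty$ over $K$.

The class is natural and depends only on the homotopy class of $\sigma$. It vanishes if $\sigma$ extends to a nowhere zero section over $K$. It is also multiplicative:
\begin{equation}\label{e6}
\varepsilon\bigl(U\oplus U',(\sigma,\sigma')\bigr)=\varepsilon(U,\sigma)\cdot\varepsilon(U',\sigma').
\end{equation}

Let $ku$ be connective complex $K$-theory. Choose an integer $l$ generating $(\ZZ/p^2)^\times$. The connective image of $J$ spectrum $j$ is the fiber of the map $\Psi^l-1:ku\to\Sigma^2ku$ given by the Adams operation. We will use two classical facts.

\begin{theo}\label{classical}
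\emph{(1)} \cite{Ad, To, Ra} The unit $\bS\to j$ induces an isomorphism on $\pi_i$ for $i<2p^2-2p-2$.

\emph{(2)} \cite{Se}, \cite[Chapter XIII]{To} For $n\ge 2$, the stabilization $S^{2n-1}\to\Omega^\infty\Sigma^\infty S^{2n-1}$ is $(2np-3)$-connected after localization at $p$.
\end{theo}

\subsection{Vanishing by pullback to a projective bundle}\label{S3.2}

We use the notation of \S\ref{S2.2}, and write
$$\varepsilon=\varepsilon(W,\tau)\in[(M,\partial M)^{-W},\bS].$$

\begin{prop}\label{kuzero}
The image of $\varepsilon$ in $[(M,\partial M)^{-W},ku]$ is zero.
\end{prop}

\begin{proof}
Consider the projection
$$q:M'=(\Omega\times\PP(V))/E\lra M.$$
The scalars of $H$ act trivially on the vector bundle $\operatorname{Hom}(\mathcal{O}(-1),V)$ over $\PP(V^m)$. This bundle is therefore $E$-equivariant and descends to $M$, and $q$ is its projectivization. By the Thom isomorphism and the projective bundle theorem, the pullback
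$$q^*:[(M,\partial M)^{-W},ku]\lra[(M',\partial M')^{-W},ku]$$
is injective.

On $M'$, the bundle $W$ has a nowhere zero section given by the map $g$ of Lemma \ref{small}. By \eqref{e5}, we have
$$\partial\Omega\times\PP(V)=\coprod_C E\times_C\bigl(\partial N_C\times\PP(V)\bigr).$$
On $\partial N_C\times\PP(V)$, the pullback of $\tau$ is the constant map $e_C$, which is $C$-homotopic to $g$. Hence $q^*\tau$ is homotopic over $\partial M'$, through nowhere zero sections, to a section that extends over $M'$ without zeros. Thus $q^*\varepsilon=0$.
\end{proof}

\begin{prop}\label{square}
Let $K$ be a subcomplex of a triangulation of $M$ with $\dim K<2p(p+1)$, and let $L=K\cap\partial M$. Then $\varepsilon(W^2,(\tau,\tau))$ restricts to zero on $(K,L)$.
\end{prop}

\begin{proof}
Let $I\to\bS$ be the fiber of the unit $\bS\to ku$. By Proposition \ref{kuzero}, $\varepsilon$ lifts to $I$. By \eqref{e6}, the class in question is $\varepsilon^2$, so it factors through $I\wedge I\to\bS$.

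We claim that the composite $I\wedge I\to\bS\to j$ is null. For a $ku$-module $D$, the map $D\to ku\wedge D$ has a retraction, so $I\wedge D\to D$ is null. The map $I\to j$ becomes null in $ku$, and hence lifts to a map $h:I\to D$, where $D=\Sigma ku$ is the fiber of $j\to ku$. The composite of $I\wedge I\to I$ with $h$ equals
$$I\wedge I\xrightarrow{\,1\wedge h\,}I\wedge D\lra D,$$
which is null. This proves the claim.

Consequently $\varepsilon^2$ lifts to the fiber of $\bS\to j$. By Theorem \ref{classical}(1), this fiber has no homotopy in degrees at most $2p^2-2p-4$. The cells of $(K,L)^{-W^2}$ have dimension at most
$$2p(p+1)-1-4(p+1)=2p^2-2p-5,$$
so the lift is null on this spectrum.
\end{proof}

\section{Equivariant maps to spheres via joins}\label{S4}

In this section, we map $\PP(V^m)$ equivariantly to representation spheres of small dimension. We first pass from stable sections to actual ones. Put $\tau'=(\tau,\tau)/\sqrt2$.

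\begin{prop}\label{section}
For $(K,L)$ as in Proposition \ref{square}, the section $\tau'$ of $S(W^2)$ over $L$ extends over $K$.
\end{prop}

\begin{proof}
Let $U=W^2$ and $n=2p+2$. For a positive integer $d\equiv1\pmod p$, raising every coordinate to the power $d$ and normalizing defines an $E$-map
$$\phi_d:S(U)\lra S(U)$$
of degree $d^n$. It fixes the values of $\tau'$, because these have the form $\zeta^i(e_C,e_C)/\sqrt2$. Choose $d_1,d_2,\ldots\equiv1\pmod p$ so that $d_i$ is divisible by every prime other than $p$ that is at most $i$. The mapping telescope of the $\phi_{d_i}$ is an $E$-space whose underlying space is the $p$-localization of $S^{2n-1}$. Let $\cT\to K$ be the associated bundle. It contains the sphere bundle $S(U)$ as its first stage.

Let $\cP\to K$ be the fibration whose fiber over $x$ is the space of paths from $0$ to $\infty$ in $\Omega^\infty\bigl((\Sigma^\infty S^{U_x})_{(p)}\bigr)$. Sending a unit vector to its ray gives a map $S(U)\to\cP$ over $K$. On each fiber, this is the stabilization of $S^{2n-1}$ followed by localization. The fibers of $\cP$ are simply connected and $p$-local, and $S(U)\to\cT$ is a $\ZZ_{(p)}$-homology equivalence on fibers. By obstruction theory, the map extends to a map $\cT\to\cP$ over $K$. By Theorem \ref{classical}(2), the extension is $(2np-3)$-connected on fibers.

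Proposition \ref{square} says that the section of $\cP$ over $L$ defined by $\tau'$ extends over $K$. Since
$$\dim K<2p(p+1)\le 2np-3,$$
it follows that $\tau'$ extends to a section of $\cT$ over $K$. By compactness, this section lies in a finite part of the telescope. Projecting that part onto its last stage gives a section of $S(U)$ over $K$. It still equals $\tau'$ on $L$, because each $\phi_{d_i}$ fixes $\tau'$.
\end{proof}

\begin{theo}\label{compress}
Let $b\ge0$ be an integer, and let $U$ be a representation of $E$ containing $W$. If
$$pm\le bp(p+1)+\dim U,$$
then there is an $E$-map $\PP(V^m)\to S(U\oplus W^{2b})$.
\end{theo}

\begin{proof}
Take the barycentric subdivision of a triangulation of $(M,\partial M)$, and label each vertex by the dimension of the simplex of which it is the barycenter. There are $2pm-1$ labels, and the vertices of any simplex have distinct labels. Partition the labels into sets $J_0,\ldots,J_b$ with
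$$|J_0|\le2\dim U,\qquad |J_i|\le 2p(p+1)\quad(1\le i\le b).$$
Let $K_i$ be the full subcomplex on the vertices with labels in $J_i$. Then $\dim K_i<|J_i|$. Let $\Omega_i$ be the inverse image of $K_i$ in $\Omega$.

For $i\ge1$, Proposition \ref{section} gives an $E$-map $f_i:\Omega_i\to S(W^2)$ equal to $\tau'$ on $\Omega_i\cap\partial\Omega$. Since $\dim K_0\le\dim S(U)$, there is also an $E$-map $f_0:\Omega_0\to S(U)$ equal to $\tau$ on $\Omega_0\cap\partial\Omega$.

By grouping barycentric coordinates, we write each $x\in\Omega$ as $\sum_i\lambda_i(x)x_i$. Here $\lambda=(\lambda_0,\ldots,\lambda_b)$ is an $E$-invariant map to the standard simplex $\Delta^b$, and $x_i\in\Omega_i$ is defined when $\lambda_i(x)>0$. The formula
$$f(x)=\bigl(\lambda_0(x)f_0(x_0),\ldots,\lambda_b(x)f_b(x_b)\bigr)$$
defines a continuous nowhere zero $E$-map $\Omega\to U\oplus W^{2b}$.

If $x\in\partial\Omega$, the points $x_i$ lie in the same component of $\partial\Omega$ as $x$. As $\tau$ is locally constant, we get
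\begin{equation}\label{e7}
f(x)=\bigl(\lambda_0(x)\tau(x),\lambda_1(x)\tau'(x),\ldots,\lambda_b(x)\tau'(x)\bigr).
\end{equation}
Since $\Delta^b$ is contractible, $\lambda|_{\partial\Omega}$ extends to an invariant map $N\to\Delta^b$. Then \eqref{e7} extends $f$ over $N$ without zeros, and $f/|f|$ is the required map.
\end{proof}

\section{Free actions}\label{S5}

From now on, we let
$$p\ge29,\qquad m=p^2,\qquad a=p^3-p^2.$$
The group $Q$ acts on $P=\PP(V^m)^3$ through $\pi_i$ on the $i$-th factor. This section is devoted to our main result.

\begin{theo}\label{main}
There is a closed smooth manifold $X$ with the following properties.
\begin{enumerate}
\item The group $(\ZZ/p)^5$ acts freely and smoothly on $X$.
\item We have $\pi_1(X)\cong(\ZZ/p)^4$, and the universal cover of $X$ is diffeomorphic to $S^{2a-1}\times(S^{2p^3-1})^3$.
\item As an algebra over the Steenrod algebra, $H^*(X)$ is isomorphic to $H^*\bigl(L^{2a-1}\times(L^{2p^3-1})^3\bigr)$.
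\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{bundle} below, there is a smooth $Q$-equivariant vector bundle $\xi$ of rank $a$ on $P$, trivial as an ordinary vector bundle, with an equivariant isomorphism
\begin{equation}\label{e8}
\xi\oplus\CC^{p^2}\cong P\times\CC[Q].
\end{equation}
Here $Q$ acts trivially on $\CC^{p^2}$, and $\CC[Q]$ is the regular representation. If a subgroup $C\subset Q$ of order $p$ fixes $x\in P$, then \eqref{e8} and $\dim\CC[Q]^C=p^2$ give $\xi_x^C=0$. Hence $Q$ acts freely on $S(\xi)$.

Consider
$$Y=S(\xi)\times_PS(V^m)^3\cong S^{2a-1}\times(S^{2p^3-1})^3.$$
The group $\Gamma\subset H^3$ acts on $Y$, through $Q$ on $S(\xi)$ and linearly on $S(V^m)^3$. An element with nonzero image in $Q$ has no fixed point on $S(\xi)$. The kernel $(\mu_{p^2})^3$ in \eqref{e3} acts freely on $S(V^m)^3$. Thus $\Gamma$ acts freely on $Y$. We let $X=Y/Z$. Then (2) holds, and (1) follows from \eqref{e4}.

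For (3), recall that $H^*(BZ)$ is the tensor product of an exterior algebra on four classes of degree one with $\FF_p[s,t_1,t_2,t_3]$. We take $t_i$ to be the first Chern class of the $i$-th coordinate character of $(\mu_p)^3$, extended trivially on $w$. We take $s$ to be that of the character which is trivial on $(\mu_p)^3$ and sends $w$ to $\zeta$.

The space $X$ is homotopy equivalent to the Borel construction of the $Z$-space $Y$, which is a tower of four sphere bundles over $BZ$. On the first two copies of $V$, the weights of $Z$ are $t_i+cs$ with $c\in\FF_p$. On the third they are all $t_3$. The first three Euler classes are therefore
$$(t_i^p-t_is^{p-1})^{p^2}=t_i^{p^3}-t_i^{p^2}s^a\quad(i=1,2),\qquad t_3^{p^3}.$$
The image of $Z$ in $Q$ has order $p$. By \eqref{e8}, the total $Z$-equivariant Chern class of $\xi$ is
$$\prod_{c\in\FF_p}(1+cs)^{p^2}=(1-s^{p-1})^{p^2}=1-s^a,$$
so the fourth Euler class is $-s^a$.

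These four classes form a regular sequence in $H^*(BZ)$, since the first three are monic in $t_1,t_2,t_3$ respectively, with coefficients in $\FF_p[s]$. By the Gysin sequences, the map $X\to BZ$ induces an isomorphism
$$H^*(X)\cong H^*(BZ)/(s^a,\,t_1^{p^3},\,t_2^{p^3},\,t_3^{p^3}).$$
The classifying map of $L^{2a-1}\times(L^{2p^3-1})^3$ identifies its cohomology with the same quotient of $H^*(BZ)$. Both identifications are induced by maps of spaces, so they respect the Steenrod operations.
\end{proof}

\begin{coro}\label{many}
For every $k\ge4$, the group $(\ZZ/p)^{\lfloor5k/4\rfloor}$ acts freely and smoothly on a closed manifold whose cohomology, as an algebra over the Steenrod algebra, is that of a product of $k$ lens spaces.
\end{coro}

\begin{proof}
Write $k=4n+c$ with $0\le c\le3$, and take $X^n\times(L^3)^c$.
\end{proof}

It remains to construct $\xi$. At a point with stabilizer $C$, an isomorphism \eqref{e8} amounts to a trivialization of $\CC[Q]^C=\CC[Q/C]$. The next proposition provides such trivializations. It is a consequence of the familiar description of the $K$-theory of lens spaces (cf. \cite{Ka}).

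\begin{prop}\label{regular}
Let $1\le n\le p-1$ and $1\le n'\le2p-2$. The vector bundle on $L^{2n-1}\times L^{2n'-1}$ associated with the regular representation of $\mu_p\times\mu_p$ is trivial.
\end{prop}

\begin{proof}
Write the representation ring of $\mu_p$ as $\ZZ[x]/(x^p-1)$, with augmentation ideal $\mathfrak a=(x-1)$ and regular representation $\rho=1+x+\cdots+x^{p-1}$. The Koszul complex on $S^{2n-1}$ is exact, so $\mathfrak a^n$ maps to zero in $K^0(L^{2n-1})$.

Evaluation at $\zeta$ is injective on $\mathfrak a$ and maps $\mathfrak a^i$ onto $(\zeta-1)^i\ZZ[\zeta]$ for $i\ge 1$. It sends $\rho-p\in\mathfrak a$ to $-p$, which generates $(\zeta-1)^{p-1}\ZZ[\zeta]$. Hence
$$\rho-p\in\mathfrak a^{p-1},\qquad p(\rho-p)\in\mathfrak a^{2p-2}.$$
In $K^0(L^{2n-1}\times L^{2n'-1})$ we therefore have
$$\rho\boxtimes\rho=p\boxtimes\rho=1\boxtimes p\rho=p^2.$$
Thus the bundle is stably trivial. Its rank is $p^2$ and the base has dimension at most $6p-8\le2p^2$, so it is trivial.
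\end{proof}

\begin{prop}\label{base}
There is a $Q$-map from $P$ to a finite $Q$-CW complex $B$ such that
\begin{enumerate}
\item $\dim B\le2a$;
\item every stabilizer in $B$ has order at most $p$;
\item for every $C\subset Q$ of order $p$, the $Q$-equivariant vector bundle $B^C\times\CC[Q]^C$ is isomorphic to $B^C\times\CC^{p^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a small complex satisfying (2), and then modify it near its fixed sets.

Since $p^3\le(p-1)p(p+1)+p+1$, Theorem \ref{compress} applies with $b=p-1$ and $U=W$. Using it on each factor of $P$, we obtain a $Q$-map
$$u:P\lra B_0=S(W^{2p-1})^3,\qquad \dim B_0=12p^2+6p-9.$$
A subgroup of $Q$ of order $p^2$ is mapped onto $E$ by some $\pi_i$, and so has no fixed point in $B_0$. Hence the sets $B_0^C$, for $C\subset Q$ of order $p$, are disjoint closed $Q$-invariant submanifolds. Choose disjoint closed invariant tubular neighborhoods $T_C$ of them.

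Fix $C$. One of the three coordinates of $Q$ is nonzero on $C$. Let $\pi$ and $\pi'$ be the two projections among the $\pi_i$ that retain this coordinate. Both are injective on $C$. Put $\psi=\psi_{\pi(C)}$ and $\psi'=\psi_{\pi'(C)}$. The characters $\psi\circ\pi$ and $\psi'\circ\pi'$ have kernels $C+\ker\pi$ and $C+\ker\pi'$. These are distinct, because $C$, $\ker\pi$ and $\ker\pi'$ span $Q$. Thus the two characters give an isomorphism
\begin{equation}\label{e9}
Q/C\cong\mu_p\times\mu_p.
\end{equation}

Write $W=\psi\oplus R$, where $R$ has dimension $p$ and no nonzero $\pi(C)$-fixed vector. For $0\le b\le p-2$, apply Theorem \ref{compress} with
$$U=\psi\oplus R^{\,p^2-b(p+1)},\qquad \dim U=p^3+1-bp(p+1).$$
We obtain a map from the factor of $P$ belonging to $\pi$ to a representation sphere of dimension
$$2p^3+1-2b(p+1)(p-2),$$
whose $C$-fixed set is $S(\psi^{2b+1})$. We do this for $\pi$ with $b=(p-3)/2$, and in the same way for $\pi'$ with $b=p-2$. Let $F_C$ be the product of the two resulting spheres, and let $u_C:P\to F_C$ be the resulting $Q$-map. Then
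\begin{equation}\label{e10}
F_C^C=S(\psi^{p-2})\times S\bigl((\psi')^{2p-3}\bigr),
\end{equation}
where the exponents denote direct sums, and
$$\dim F_C=4p^3+2-(3p-7)(p+1)(p-2)=p^3+10p^2-p-12.$$

Now remove the interior of every $T_C$ from $B_0$, and attach $T_C\times F_C$ along the projection $\partial T_C\times F_C\to\partial T_C$. Call the result $B$. The map that equals $(u,u_C)$ on $u^{-1}(T_C)$ and equals $u$ elsewhere is a continuous $Q$-map $P\to B$. Since $p\ge29$, we have
$$\dim B\le p^3+22p^2+5p-21\le 2p^3-2p^2,$$
which is (1). Property (2) holds because $B$ maps equivariantly to $B_0$.

Finally, $B^C=B_0^C\times F_C^C$. By \eqref{e9} and \eqref{e10}, the group $Q/C$ acts freely on $F_C^C$ with quotient $L^{2p-5}\times L^{4p-7}$. As $\CC[Q]^C$ is the regular representation of $Q/C$, Proposition \ref{regular} gives an equivariant trivialization of $F_C^C\times\CC[Q]^C$. Its pullback to $B^C$ gives (3).
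\end{proof}

\begin{theo}\label{bundle}
There is a smooth $Q$-equivariant vector bundle $\xi$ of rank $a$ on $P$ which satisfies \eqref{e8} and is trivial as an ordinary vector bundle.
\end{theo}

\begin{proof}
Let $\cS$ be the Stiefel manifold of isometric linear embeddings $\CC^{p^2}\to\CC[Q]$, with $Q$ acting on the target. As a space, $\cS=U(p^3)/U(a)$, which is $2a$-connected.

Let $B$ be as in Proposition \ref{base}. After orthonormalization, the trivializations in (3) define $Q$-maps $B^C\to\cS$. By (2), the subcomplexes $B^C$ are disjoint and all the other cells of $B$ are free. By (1), these maps extend to a $Q$-map $B\to\cS$. The orthogonal complements of the embeddings form an equivariant bundle $\xi_B$ of rank $a$ with
$$\xi_B\oplus\CC^{p^2}\cong B\times\CC[Q].$$
If we forget the action, $\xi_B$ is stably trivial, and hence trivial because $\dim B\le2a$.

Let $\xi$ be the pullback of $\xi_B$ to $P$. Replacing the composite $P\to\cS$ by an equivariantly homotopic smooth map makes $\xi$ smooth without changing its isomorphism class.
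\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{AB} A. Adem and W. Browder, \emph{The free rank of symmetry of $(S^n)^k$}, Invent. Math. 92 (1988), 431--440.

\bibitem{ADU} A. Adem, J. F. Davis and \"O. \"Unl\"u, \emph{Fixity and free group actions on products of spheres}, Comment. Math. Helv. 79 (2004), 758--778.

\bibitem{AS} A. Adem and J. H. Smith, \emph{Periodic complexes and group actions}, Ann. of Math. 154 (2001), 407--435.

\bibitem{Al} C. Allday, \emph{Elementary abelian $p$-group actions on lens spaces}, Topology Hawaii (Honolulu, 1990), World Scientific, 1992, 1--11.

\bibitem{Ca} G. Carlsson, \emph{On the rank of abelian groups acting freely on $(S^n)^k$}, Invent. Math. 69 (1982), 393--400.

\bibitem{CJ} M. C. Crabb and I. M. James, \emph{Fibrewise homotopy theory}, Springer, 1998.

\bibitem{Ha} B. Hanke, \emph{The stable free rank of symmetry of products of spheres}, Invent. Math. 178 (2009), 265--298.

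\bibitem{Ka} T. Kambe, \emph{The structure of $K_\Lambda$-rings of the lens space and their applications}, J. Math. Soc. Japan 18 (1966), 135--146.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017), 994--1084.

\bibitem{Me} D. M. Meyer, \emph{$\ZZ/p$-equivariant maps between lens spaces and spheres}, Math. Ann. 312 (1998), 197--214.

\bibitem{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Sc} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\bibitem{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem{St} S. Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv. 64 (1989), 661--674.

\bibitem{To} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

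\bibitem{UY} \"O. \"Unl\"u and E. Yal\c{c}\i n, \emph{Fusion systems and constructing free actions on products of spheres}, Math. Z. 270 (2012), 939--959.

\bibitem{VB} K. VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem{Ya} E. Yal\c{c}\i n, \emph{Free actions of $p$-groups on products of lens spaces}, Proc. Amer. Math. Soc. 129 (2001), 887--898.

\end{thebibliography}

\end{document}
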